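# Closed-loop and Markovian Nash limits in mean field games of controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the limits of closed-loop approximate Nash equilibria in games with interaction through states and controls. The common noise may be degenerate or absent, and the coefficients need not be separable. We then show that every weak mean field equilibrium is a limit of *Markovian* approximate Nash equilibria, provided the action influences the drift during part of every time interval. For classical mean field games without common noise this proviso is unnecessary, which answers a question of Lacker and of Lacker and Le Flem. In general it cannot be dropped.

## 1. Introduction

For open-loop games, the limits of approximate Nash equilibria are exactly the weak mean field equilibria [L1, D2]. For closed-loop games with possibly many equilibria, the best previous results are the following.

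- Lacker [L3] treats games without common noise or interaction through controls, and shows that all limits are weak equilibria. For drifts Lipschitz in total variation, he proves the converse for *deterministic* equilibria and leaves the general case open.
- Lacker and Le Flem [LL] allow common noise. Their converse gives the players an *exogenous public signal*. They state as open, even without common noise, whether all weak equilibria are limits of Markovian approximate equilibria.
- Djete [D1] allows interaction through controls and proves both directions without a signal. He needs an *invertible common noise* and *separable coefficients*, and his converse uses *path-dependent* strategies.
- Djete [D3] gives a Markovian converse for graphon games under a different solution concept. There, controls use by definition only the current population law, and consistency is imposed in distribution at each fixed time. This concept does not cover the history-dependent equilibria of [L3, LL, D1].

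Theorem 1 removes invertibility and separability from the characterization of Nash limits in [D1]. Theorem 2 gives the Markovian converse. Section 8 shows that an unconditional Markovian converse is false, even under the assumptions of [D1].

The proof has three steps. We reduce a weak equilibrium to a scheme driven by finitely many public signals. The players draw these signals from the fine digits of one player's position, which a bounded drift cannot manipulate. They then store the signals in the *current* distributions of small groups of players, each of whom departs from the scheme only briefly.

## 2. Setting and results

### The game

Fix $T>0$, a compact metric space $A$, an exponent $p\in\{0\}\cup[1,\infty)$, and $\lambda\in\mathcal P_p(\mathbb R^d)$. The space $\mathcal P_p$ has the Wasserstein topology, and $\mathcal P_0=\mathcal P$ has the weak topology. Put $\mathcal M=\mathcal P_p(\mathbb R^d\times A)$. The states satisfy
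$$
dX^i_t=b(t,X^i_t,m^N_t,\alpha^i_t)\,dt+\sigma(t,X^i_t)\,dW^i_t+dZ_t,\qquad
dZ_t=\sigma_0\big(b_0(t,m^N_t)\,dt+dB_t\big).
$$
Here $Z_0=0$, the $X^i_0$ are i.i.d. with law $\lambda$, and $B,W^1,\dots,W^N$ are independent Brownian motions. The measure $m^N_t=\frac1N\sum_i\delta_{(X^i_t,\alpha^i_t)}$ has state marginal $\mu^N_t$. Player $i$ maximizes
$$
J_i(\alpha)=\mathbb E\Big[\int_0^TL(t,X^i_t,m^N_t,\alpha^i_t)\,dt+g(X^i_T,\mu^N_T)\Big].
$$

We assume throughout:

- **(A1)** $b,b_0,L,g$ are bounded, Borel, and jointly continuous in the variables other than $t$.
- **(A2)** $|b(t,x,m,a)-b(t,x,m',a)|\le C\|m-m'\|_{TV}$.
- **(A3)** $\sigma$ is a bounded Lipschitz $d\times d$ matrix function, and $\Sigma=\sigma\sigma^\top$ is uniformly elliptic. The constant $d\times d_0$ matrix $\sigma_0$ has rank $d_0\ge0$.

Any constant common-noise matrix reduces to this form. The case $d_0=0$ means that $Z=0$.

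A *strategy* is a Borel nonanticipative $A$-valued function of $t$ and the path of $\mathbf X=(X^1,\dots,X^N)$. It is *Markovian* if it depends only on $(t,\mathbf X_t)$. By Girsanov's theorem, each profile $\alpha$ defines a unique law $P^\alpha$ of $(\mathbf X,Z)$. Its *Nash gap* is
$$
\varepsilon(\alpha)=\max_i\sup_\beta\big(J_i(\alpha^{-i},\beta)-J_i(\alpha)\big).
$$
The supremum is over all strategies, even when $\alpha$ is Markovian.

### Weak equilibria

For a Polish space $Y$, let $\mathbb M(Y)$ be the space of measures on $[0,T]\times Y$ with Lebesgue time marginal, with the weak topology.

An *environment* is a triple $e=(z,\mu,\Lambda)$, where $z$ is a continuous path in $\mathbb R^d$ starting at $0$, $\mu\in C([0,T];\mathcal P_p(\mathbb R^d))$, and $\Lambda\in\mathbb M(\mathcal M)$. The game produces the random environment $E^N=(Z,\mu^N,dt\,\delta_{m^N_t})$.

A *response* is a pair $\rho=(\nu,Q)\in C([0,T];\mathcal P(\mathbb R^d))\times\mathbb M(\mathcal M\times\mathbb R^d\times A)$. It describes the state law and the occupation measure of one player. It is *attached* to $e$ if the $(t,m,x)$-marginal of $Q$ is $\Lambda(dt,dm)\nu_t(dx)$. Its payoff and its Fokker–Planck defects, for $f\in C_c^\infty$, are
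$$
j(e,\rho)=\int L\,dQ+\langle g(\cdot,\mu_T),\nu_T\rangle,
$$
$$
M^f_t(e,\rho)=\langle f(\cdot-z_t),\nu_t\rangle-\langle f,\lambda\rangle-\int_{r\le t}\Big[b(r,x,m,a)\cdot\nabla f(x-z_r)+\tfrac12\Sigma(r,x):\nabla^2f(x-z_r)\Big]dQ.
$$
Let $R(e)$ be the set of attached responses whose defects all vanish. The population's own response is $\rho^e=(\mu,\Lambda(dt,dm)\,m(dx,da))$. We call $e$ *consistent* if $\rho^e\in R(e)$.

A Borel feedback $\beta(t,m,x)\in\mathcal P(A)$ defines the drift $c(t,x)=\iint b(t,x,m,a)\,\beta(t,m,x;da)\,\Lambda_t(dm)$. Let $\nu_t$ be the law of $X_t$, where
$$
X_t=X_0+\int_0^tc(r,X_r)\,dr+\int_0^t\sigma(r,X_r)\,dW_r+z_t,\qquad X_0\sim\lambda. \tag{1}
$$
This gives a response $\rho[e,\beta]=(\nu,\Lambda(dt,dm)\nu_t(dx)\beta(t,m,x;da))\in R(e)$.

For a random environment $E$ adapted to a filtration $\mathbb G$, put
$$
V(E,\mathbb G)=\sup_\beta\mathbb E\,j(E,\rho[E,\beta]),\qquad
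\operatorname{gap}(E,\mathbb G)=V(E,\mathbb G)-\mathbb E\,j(E,\rho^E).
$$
The supremum is over $\mathbb G$-predictable $A$-valued feedbacks $\beta(t,\omega,m,x)$.

**Definition.** A random environment $E=(Z,\mu,\Lambda)$ with natural filtration $\mathbb G^E$ is a *weak equilibrium* if:

1. $E$ is almost surely consistent;
2. $Z_t=\sigma_0\big(\int_{r\le t}b_0\,d\Lambda+B_t\big)$ for a $\mathbb G^E$-Brownian motion $B$;
3. $\operatorname{gap}(E,\mathbb G^E)\le0$.

### Results

**Theorem 1.**

(a) If $\varepsilon(\alpha^N)\to0$, then $(E^N)$ is tight and every limit in law is a weak equilibrium.

(b) For every weak equilibrium $E$ there are profiles $\alpha^N$ with $\varepsilon(\alpha^N)\to0$ and $E^N\Rightarrow E$.

The Markovian converse uses the following condition.

- **(C)** There is a Borel set $\mathcal T\subset[0,T]$, of positive measure in every nonempty open subinterval, such that for every $t\in\mathcal T$ and $m\in\mathcal M$ there are $x,a,a'$ with $b(t,x,m,a)\ne b(t,x,m,a')$.

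**Theorem 2.** Let $E=(Z,\mu,\Lambda)$ be a weak equilibrium.

(a) Under (C), there are Markovian profiles with $\varepsilon(\alpha^N)\to0$ and $E^N\Rightarrow E$.

(b) Suppose that $d_0=0$ and that $b,L$ depend on $m$ only through its state marginal. Then, without (C), there are Markovian profiles with $\varepsilon(\alpha^N)\to0$ and $\mu^N\Rightarrow\mu$ in $C([0,T];\mathcal P_p(\mathbb R^d))$.

**Comparison with [D1].** There $\sigma_0$ is invertible and the drift is $b^\circ(t,x,a)+b^\star(t,m)$. This is our special case $b=b^\circ$, $b_0=\sigma_0^{-1}b^\star$, in which (A2) is automatic. Condition (C) then says only that there is no time interval on which $b^\circ$ is independent of $a$.

The equilibrium notions also agree. By (2) below, $\Lambda$ generates $\mathbb G^E$. By separability, a feedback earns the same payoff as its $\Lambda_t(dm)$-average. Chattering, as in Lemma 5, replaces this average by $A$-valued feedbacks independent of $m$, which are the deviations used in [D1].

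**Comparison with [L3, LL].** A weak equilibrium in the sense of [L3], with control $\alpha^*$, is one in our sense: take $\Lambda_t$ to be the point mass at $\mu_t(dx)\delta_{\alpha^*(t,x,\mu)}(da)$. Thus Theorem 2(b) extends Lacker's converse to all weak equilibria under his own hypotheses.

Unlike [LL], we keep bounded coefficients and i.i.d. initial states. Our Markovian profiles are not symmetric in the players.

## 3. Preliminaries

We use three classical facts about (1), for continuous $z$ and Borel $c$ with $|c|\le\|b\|_\infty$. Write $Y=X-z$. Let $\mathcal L_r$ be its generator and $\tilde c(r,y)=c(r,y+z_r)$ its drift.

- **(F1)** The marginal flow of $Y$ is the only weakly continuous probability solution of its Fokker–Planck equation starting from $\lambda$. This is the superposition principle [F] combined with weak uniqueness. In particular, every element of $R(e)$ has the form $\rho[e,\beta]$.
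- **(F2)** For $t>0$, $Y_t$ has a positive density. On $[t_0,T]\times\mathbb R^d$ with $t_0>0$, the density is bounded and Hölder continuous, uniformly in $z$ and $c$, and lies in $C_tL^2\cap L^2_tH^1$. See [A]; the equation has divergence form with bounded coefficients because $\Sigma$ is Lipschitz. Hence, at a fixed $t>0$, weak convergence of such laws implies convergence in total variation.
- **(F3)** For $t\le T$, the problem $(\partial_r+\mathcal L_r)v=-\tilde c$, $v(t,\cdot)=0$, has a bounded solution lying in every $W^{1,2}_{q,\mathrm{loc}}$, $q<\infty$. It satisfies $\|\nabla v(r,\cdot)\|_\infty\to0$ as $r\uparrow t$, and Itô's formula applies to it [Z, V].

By uniqueness, solutions depend measurably and nonanticipatively on their data. If $\psi_R$ is the projection onto the ball of radius $R$, dominated convergence gives
$$
\lim_{R\to\infty}\langle\psi_R,\operatorname{Law}(X_t)-\lambda\rangle=\mathbb E[X_t-X_0]=z_t+\mathbb E\int_0^tc(r,X_r)\,dr. \tag{2}
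$$

In the game, let $\rho^i=\big((\delta_{X^i_t})_t,\ dt\,\delta_{(m^N_t,X^i_t,\alpha^i_t)}\big)$. For a set $G$ of players, let $\rho^G$ be the average of the $\rho^i$ over $G$. The average over all players is $\rho^{E^N}$.

**Lemma 3.**

(a) The maps $j$ and $M^f_t$ are bounded and continuous, $e\mapsto\rho^e$ is continuous, and attachment is a closed condition.

(b) The laws of $(E^N,\rho^G)$ are tight, uniformly over $N$, $G$ and profiles. The consistent environments with $z$ in a compact set form a relatively compact set. So does $\bigcup R(e)$, for $e$ in a compact set.

(c) $\mathbb E|M^f_t(E^N,\rho^G)|^2\le C_f/|G|$. Hence, if $|G_N|\to\infty$, every limit $(E,\rho)$ of $(E^N,\rho^{G_N})$ satisfies $\rho\in R(E)$ almost surely.

*Proof.* On $\mathbb M(Y)$, integration of a bounded function that is Borel in time and continuous in $y$ is a continuous operation [JM]. This gives the continuity statements in (a). Closedness follows by testing with bounded Lipschitz functions of $(t,m,x)$.

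After subtracting $z$ or $Z$, all state processes have initial law $\lambda$ and uniformly bounded coefficients. Their path laws are therefore tight, with uniformly integrable $p$-th moments. The same holds for the mean measures of the empirical path measures. Since $A$ is compact, (b) follows.

Finally, $M^f(E^N,\rho^i)$ is $f(X^i_0)-\langle f,\lambda\rangle$ plus an integral against $W^i$. These martingales are orthogonal, which gives (c). ∎

**Lemma 4.** Let $W$ be a Brownian motion on $(\Omega,\mathbb F,P)$. Let $\theta^n$ be uniformly bounded predictable processes with $\int_0^t\theta^n_r\,dr\to0$ in probability for every $t$. Put $dP^n=\mathcal E(\int\theta^ndW)_T\,dP$. Then convergence in $P$-probability implies convergence in $P^n$-probability. Moreover, for bounded $F$,
$$
\mathbb E^n\big|\mathbb E^n[F\mid\mathcal F_t]-\mathbb E[F\mid\mathcal F_t]\big|\to0,\qquad \mathbb E^nF\to\mathbb EF.
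$$

*Proof.* The densities are bounded in $L^2(P)$, which gives the first claim. Let $\phi_t=\mathbb E[F\mid\mathcal F_t]$ and write $d\langle\phi,W\rangle=h\,dt$ with $h\in L^2(dt\otimes P)$. By Girsanov's theorem, the difference of the conditional expectations is $\mathbb E^n[\int_t^Th\cdot\theta^ndr\mid\mathcal F_t]$. Approximating $h$ by step processes shows that this integral tends to $0$ in $L^2(P)$. Taking $t=0$ gives the last claim. ∎

Call a feedback *regular* if it has the form $\sum_{l\le n}\gamma_l(t,e,m,x)\delta_{a_l}$, with continuous weights that are nonanticipative in $e$.

**Lemma 5.**

(a) $V(E,\mathbb G)$ is unchanged if $\mathcal P(A)$-valued feedbacks are allowed. Also, $V(E,\mathbb G^E)$ equals the supremum over regular feedbacks.

(b) Let $\rho=(\nu,Q)$ be a random response attached to $E$. Suppose that $\mathbb E[M^f_t(E,\rho)\mid\mathcal G_T]=0$, and that $\mathbb E[\int_{r\le t}\varphi\,dQ\mid\mathcal G_T]$ is $\mathcal G_t$-measurable, for all $t$, $f$ and $\varphi\in C_b$. Then the barycentre $\bar\rho=\mathbb E[\rho\mid\mathcal G_T]$ lies in $R(E)$, and
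$$\mathbb E\,j(E,\rho)=\mathbb E\,j(E,\bar\rho)\le V(E,\mathbb G).$$

*Proof.* (a) Fix $e$. By Lemma 4, $j(e,\rho[e,\beta^n])\to j(e,\rho[e,\beta])$ in each of two situations:

- $\beta^n\to\beta$ weakly, $\Lambda\otimes dx$-almost everywhere.
- (*Chattering.*) $\beta=\sum_l\gamma_l\delta_{a_l}$, and $\beta^n$ plays $a_l$ when the fractional part of $nt$ lies in $[\sum_{k<l}\gamma_k,\sum_{k\le l}\gamma_k)$.

Indeed, in both cases the time integrals of the drift and of the running reward converge along almost every state path.

Push $\beta$ forward by finite-valued maps $A\to A$ converging to the identity, and then chatter. This proves the first statement.

For the second, the predictable $\sigma$-field on the space of environments is generated by the continuous map $(t,e)\mapsto(t,z_{\cdot\wedge t},\mu_{\cdot\wedge t},1_{[0,t]}\Lambda)$. Predictable weights are therefore limits of continuous nonanticipative weights, almost everywhere for $P(de)\Lambda(dt,dm)\,dx$.

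(b) Attachment, $M^f_t$ and $j$ are affine in $\rho$. Hence $\bar\rho=(\bar\nu,\bar Q)$ lies in $R(E)$ and has the same expected payoff. The random measure $\bar Q$ is adapted and has no atoms in time, so it is predictable. Disintegrate $P(d\omega)\bar Q$ on the predictable $\sigma$-field with respect to $(\omega,t,m,x)$. This gives a predictable kernel $\beta$ with $\bar Q=\Lambda\,\bar\nu\,\beta$ almost surely. By (F1), $\bar\rho=\rho[E,\beta]$, and (a) applies. ∎

## 4. Proof of Theorem 1(a)

We adapt the change-of-measure argument of [L3, LL].

Tightness and consistency follow from Lemma 3. Pass to a subsequence with $E^N\Rightarrow E$. The process $B$ is a continuous nonanticipative function of the environment, so it remains a Brownian motion in $\mathbb G^E$. It remains to prove optimality.

**The effect of one deviation.** For a strategy $\beta$ of player $i$, define under $P^\alpha$
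$$
D^i=\mathcal E\Big(\int\sigma^{-1}(t,X^i_t)\big[b(t,X^i_t,m^N_t,\beta_t)-b(t,X^i_t,m^N_t,\alpha^i_t)\big]\cdot dW^i_t\Big),
$$
$$
\widetilde J_i(\beta)=\mathbb E^\alpha\Big[D^i_T\Big(\int_0^TL(t,X^i_t,m^N_t,\beta_t)\,dt+g(X^i_T,\mu^N_T)\Big)\Big].
$$
Here $m^N$ is computed from $\alpha$. We claim that
$$
J_i(\alpha^{-i},\beta)=\widetilde J_i(\beta)+o(1),\quad\text{uniformly in }\alpha,i,\beta. \tag{3}
$$

Along a fixed path, the deviation changes only the action coordinate of one atom of $m^N_t$. By (A2), each of the $N$ idiosyncratic Girsanov integrands of $dP^{\alpha^{-i},\beta}/dP^\alpha$ differs by $O(1/N)$ from the corresponding integrand of $D^i$. The squared differences sum to $O(1/N)$. The changes in $b_0$ and $L$ caused by moving the atom tend to $0$ in $L^2(dt\otimes P^\alpha)$, by continuity and tightness. Thus the two densities differ by $o(1)$ in $L^1$, and (3) follows. The same computation gives
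$$
\big\|dP^{\alpha^{-i},\beta}/dP^\alpha\big\|_{L^2(P^\alpha)}\le C. \tag{4}
$$

**Testing a regular feedback.** Fix a regular $\beta$. The process
$$
\widehat Z_t=\frac1N\sum_i\Big(X^i_t-X^i_0-\int_0^tb(r,X^i_r,m^N_r,\alpha^i_r)\,dr\Big)
$$
is a nonanticipative function of $\mathbf X$, and $\|\widehat Z-Z\|_\infty\to0$ in probability. Let $\widehat E^N$ be $E^N$ with $\widehat Z$ in place of $Z$. Set $\beta^i_t=\beta(t,\widehat E^N,m^N_t,X^i_t)$.

Define $D^i$ and $\widetilde J_i(\beta^i)$ by averaging $b$ and $L$ against $\beta^i_t$. At fixed $N$, chattering and Lemma 4 show that $\widetilde J_i(\beta^i)$ is a limit of values of $\widetilde J_i$ at $A$-valued strategies. By (3),
$$
\frac1N\sum_i\widetilde J_i(\beta^i)\le\frac1N\sum_iJ_i(\alpha^N)+o(1)=\mathbb E\,j(E,\rho^E)+o(1). \tag{5}
$$

Let $\tilde\rho^i$ be $\rho^i$ with its action replaced by $\beta^i$. The martingales $D^i$ are driven by distinct $W^i$. So are the martingales $D^iM^f_{\cdot\wedge t}(E^N,\tilde\rho^i)$, whose initial values are independent and centred. Therefore, in $L^2$,
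$$
\frac1N\sum_iD^i_T\to1,\qquad \frac1N\sum_iD^i_TM^f_t(E^N,\tilde\rho^i)\to0.
$$

The responses $\sum_iD^i_T\tilde\rho^i\big/\sum_iD^i_T$ are tight, because the $D^i_T$ are bounded in $L^2$. Any joint limit $(E,\rho)$ has $\rho\in R(E)$. Since $\beta$ is continuous, the action kernel of $\rho$ is $\beta(t,E,m,x)$. By (F1), $\rho=\rho[E,\beta]$.

The left side of (5) thus tends to $\mathbb E\,j(E,\rho[E,\beta])$. Lemma 5(a) completes the proof. ∎

## 5. Reduction to finitely many signals

Let $\mathcal K$ be the set of kernels $\kappa:\mathbb R^d\to\mathcal P(A)$, modulo Lebesgue-null sets, with the Young measure topology. It is compact and metrizable. Call a map $\mathbb R^d\to A$ *simple* if it is finite-valued and continuous off a null set. Simple maps are dense in $\mathcal K$ [CRV].

The next lemma combines the density compactness used in [D1] with the contraction argument of [L2].

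**Lemma 6.** For each $z$ and $q\in\mathbb M(\mathcal K)$, there is a unique consistent environment $\Gamma(z,q)=(z,\mu,\Lambda)$ in which $\Lambda$ is the image of $q$ under $(t,\kappa)\mapsto(t,\mu_t\otimes\kappa)$. The map $\Gamma$ is continuous and nonanticipative. Every consistent $e$ equals $\Gamma(z,q)$, where $q$ is a Borel nonanticipative function of $e$.

*Proof.* We seek a fixed point of the map $\Phi$ that sends $\mu$ to the marginal flow of (1) with drift
$$
\iint b(t,x,\mu_t\otimes\kappa,a)\,\kappa(x,da)\,q_t(d\kappa).
$$
By (A2), Girsanov's theorem and Pinsker's inequality,
$$
\|\Phi(\mu)_t-\Phi(\mu')_t\|_{TV}^2\le C\int_0^t\|\mu_r-\mu'_r\|_{TV}^2\,dr.
$$
This gives existence by iteration, and uniqueness on every initial interval.

Let $(z^n,q^n)\to(z,q)$. By Lemma 3, $\Gamma(z^n,q^n)$ is relatively compact and each limit point $(z,\mu,\Lambda)$ is consistent. Along the corresponding subsequence, (F2) gives $\mu^n_t\to\mu_t$ in total variation for $t>0$. Hence $\mu^n_t\otimes\kappa^n\to\mu_t\otimes\kappa$ whenever $\kappa^n\to\kappa$. It follows that $\Lambda$ is the required image of $q$, and uniqueness gives continuity.

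For the last statement, push $\Lambda$ forward by a Borel disintegration map $m\mapsto\kappa_m$. ∎

A *scheme* consists of:

- times $0=\tau_0<\tau_1<\dots<\tau_K<\tau_{K+1}=T$ and a finite alphabet $\{0,\dots,n\}$;
- a feedback $\mathsf a(t,x,s)$, for words $s=(s_1,\dots,s_K)$, which on $[\tau_k,\tau_{k+1})$ is a simple map of $x$ determined by $s_1,\dots,s_k$;
- probabilities $\pi_k(\cdot\mid s_{<k},\mu)$ on the alphabet, continuous in $\mu\in\mathcal P_p(\mathbb R^d)$.

Write $e(z,s)=\Gamma(z,dt\,\delta_{\mathsf a(t,\cdot,s)})$. Denote its state flow by $\mu_t(z,s)$ and its state–action flow by $m_t(z,s)$.

A *run* of the scheme in a filtration $\mathbb F$ is a pair $(Z,S)$, with $Z$ adapted and $S_k$ measurable for $\mathcal F_{\tau_k}$, such that
$$
dZ_t=\sigma_0\big(b_0(t,m_t(Z,S))\,dt+dB_t\big)\quad\text{for an $\mathbb F$-Brownian motion }B, \tag{6}
$$
$$
P(S_k\in\cdot\mid\mathcal F_{\tau_k-})=\pi_k\big(\cdot\mid S_{<k},\mu_{\tau_k}(Z,S)\big).
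$$

Applying Girsanov's theorem on successive intervals shows that runs exist and are unique in law. This remains true for arbitrary Borel kernels $\pi_k(\cdot\mid S_{<k},Z_{\cdot\wedge\tau_k})$. Replacing the kernels one at a time gives
$$
\|P^\pi-P^{\pi'}\|_{TV}\le\sum_k\mathbb E^\pi\|\pi_k-\pi'_k\|_{TV}. \tag{7}
$$

The *environment of the scheme* is $e(Z,S)$. Its *gap* is computed in the filtration $\mathbb F^{Z,S}$, in which $S_k$ is revealed at time $\tau_k$.

**Proposition 7.** For every weak equilibrium $E$ there are schemes whose environments converge in law to $E$ and whose gaps have upper limit at most $0$.

*Proof.* Work on the canonical space of $E$, with $\mathbb G=\mathbb G^E$. Write $E=\Gamma(Z,q)$ with $q$ adapted.

**Step 1: finitely many feedbacks.** Project $q$ onto a finite $1/n$-net of simple maps. Cut $[0,T]$ into $n$ equal blocks, and cut each block into many equal cells. Assign net points to the cells of a block in nearly the proportions that the projected $q$ used on the *preceding* block. Use a fixed net point on the first block.

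With sufficiently small cells, this gives $q^n\to q$ pointwise. The index $S_k$ of the map used on the $k$-th cell is known at the start $\tau_k$ of that cell. By Lemma 6,
$$E_n:=\Gamma(Z,q^n)=e(Z,S)\longrightarrow E\quad\text{a.s.}$$

Apply Lemma 4 to $B$ and $\theta^n_t=b_0(t,m_t(Z,S))-\int b_0(t,m)\Lambda_t(dm)$. Under $P^n$, equation (6) holds, and the law of $E_n$ converges to that of $E$. We claim that
$$
\limsup_nV^{P^n}(E_n,\mathbb G)\le V(E,\mathbb G). \tag{8}
$$

Take responses $\rho_n=(\nu^n,Q^n)$ generated by $1/n$-optimal feedbacks. Along a subsequence realizing the upper limit, the laws of $(E,E_n,\rho_n)$ under $P^n$ converge to that of a triple $(E,E,\rho)$ with $\rho\in R(E)$.

Let $F$ be a bounded function of $E$, let $\phi_t=\mathbb E[F\mid\mathcal G_t]$, and let $h(\rho)=\int_{r\le t}\varphi\,dQ$. Since $h(\rho_n)$ is $\mathcal G_t$-measurable, Lemma 4 gives $\mathbb E^n[(F-\phi_t)h(\rho_n)]\to0$. Approximate $F-\phi_t$ in $L^2(P)$ by bounded continuous functions. The densities are bounded in $L^2$, so we obtain $\mathbb E[(F-\phi_t)h(\rho)]=0$.

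Thus $\mathbb E[h(\rho)\mid\mathcal G_T]$ is $\mathcal G_t$-measurable, and Lemma 5(b) proves (8). The population payoffs converge, and $\mathbb F^{Z,S}\subset\mathbb G$. Hence $\limsup_n\operatorname{gap}^{P^n}(E_n,\mathbb F^{Z,S})\le0$.

**Step 2: kernels that read only the current law.** Fix $n$ and work under $P^n$, with $\mu=\mu(Z,S)$. Let $\pi_k$ be the conditional law of $S_k$ given $(S_{<k},Z_{\cdot\wedge\tau_k})$. By (2),
$$\sigma(S_{<k},Z_{\cdot\wedge\tau_k})=\sigma(S_{<k},\mu_{\cdot\wedge\tau_k}).$$

Choose triples $(f_l,t_l,c_l)$ as follows. The $f_l$ range over a countable measure-determining subset of $C_b$. The times $t_l\in(0,T)$ are distinct from each other and from the $\tau_k$. For each function in the subset, the associated pairs $(t_l,c_l)$ are dense in $(0,T)\times\mathbb R$. Put
$$I_l=1\{\langle f_l,\mu_{t_l}\rangle>c_l\}.$$

The $I_l$ with $t_l<\tau_k$ generate $\sigma(\mu_{\cdot\wedge\tau_k})$. By martingale convergence, $\pi_k$ is the $L^1$ limit, as $l_0\to\infty$, of
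$$
\pi_k^{l_0}=P\big(S_k\in\cdot\mid S_{<k},\ (I_l:l\le l_0,\ t_l<\tau_k)\big).
$$

Insert $I_1,\dots,I_{l_0}$ as extra signals at their times $t_l$. This changes neither the feedback nor the filtration. Now replace $\pi_k$ by $\pi_k^{l_0}$, and draw $I_l=1$ with probability $1\wedge n'(\langle f_l,\mu_{t_l}\rangle-c_l)^+$. The result is a scheme.

By (7), its law is arbitrarily close to the original one in total variation when $l_0$, and then $n'$, are large. Under both laws, the environment and the payoff of any given feedback are the same functions of $(Z,S,I)$, and payoffs are uniformly bounded. So the law of the environment and the gap change arbitrarily little. ∎

## 6. Proof of Theorem 1(b)

Fix a scheme. The players will generate its signals themselves, in the spirit of the jointly controlled lotteries of [AM].

For $\eta>0$, let $U_t$ be the fractional part of $X^{1,1}_t/\eta$, where $X^{1,1}$ is the first coordinate of player 1. For $r<\tau$ and every integer $h\neq0$,
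$$
\lim_{\eta\to0}\ \sup_{N,\alpha}\ \mathbb E^\alpha\Big|\mathbb E^\alpha\big[e^{2\pi\mathrm ihU_\tau}\mid\mathcal F_r\big]\Big|=0. \tag{9}
$$
To see this, drop the drift and freeze $\sigma$ on $[\tau-\eta^{3/2},\tau]$. The $L^1$ error in $X^{1,1}_\tau$ is $O(\eta^{3/2})$. The remaining increment is conditionally Gaussian with variance at least $c\eta^{3/2}$. So the expectation in (9) is at most $C|h|\eta^{1/2}+e^{-c\eta^{-1/2}}$.

Let $\ell_k(u,s_{<k},\mu)$ be the least letter $l$ with $\pi_k(\{0,\dots,l\}\mid s_{<k},\mu)>u$. This function is locally constant unless $u$ is a *cut point*, meaning $0$ or one of these partial sums. Define
$$
S^N_k=\ell_k(U_{\tau_k},S^N_{<k},\mu^N_{\tau_k}).
$$
A profile is an *$(\eta,\delta)$-implementation* if each player $i$ plays $\mathsf a(t,X^i_t,S^N)$ outside a deterministic set of times of measure at most $\delta$. This set may depend on $i$.

We will use the following observation several times.

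**Identification.** Suppose $(E^N,S^N,\rho^{G_N})\Rightarrow(E,S,\rho)$ with $|G_N|\to\infty$. Suppose the players in $G_N$ use an almost everywhere continuous feedback $\mathsf a'(t,x,S^N)$, except for a vanishing fraction of pairs $(t,i)$. Then $\rho\in R(E)$, and its occupation measure is carried by the closure of the graph of $\mathsf a'(\cdot,\cdot,S)$. By (F2), it is carried by the graph itself. By (F1), $\rho=\rho[E,\mathsf a'(\cdot,\cdot,S)]$. For the whole population and $\mathsf a'=\mathsf a$, Lemma 6 then gives $E=e(Z,S)$.

**Proposition 8.** Let $\alpha^N$ be $(\eta_N,\delta_N)$-implementations, with $\eta_N,\delta_N\to0$. Then $E^N$ converges in law to the environment of the scheme, and $\limsup\varepsilon(\alpha^N)$ is at most the gap of the scheme.

*Proof.* Let an arbitrary player $i_N$ use an arbitrary strategy, possibly the prescribed one. Under the resulting laws, pass to a subsequence with
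$$
\big(E^N,S^N,(U_{\tau_k})_k,\rho^{i_N}\big)\Rightarrow\big(E,S,(U_k)_k,\rho\big).
$$
By identification, $E=e(Z,S)$. Let $\mathbb F$ be the natural filtration of these limit variables, with $(S_k,U_k)$ revealed at $\tau_k$.

Write $M^f=M^f(E,\rho)$. The martingale identities of the game pass to the limit by Lemma 3(a). Thus $B$ is an $\mathbb F$-Brownian motion, $M^f$ is a bounded continuous centred martingale, and $M^fB$ is a martingale.

By (9), $U_k$ is uniform and independent of $\mathcal F_r$ for every $r<\tau_k$, hence of $\mathcal F_{\tau_k-}$. The pair $(S_{<k},\mu_{\tau_k})$ is $\mathcal F_{\tau_k-}$-measurable. So $U_k$ almost surely avoids the cut points, and $S_k=\ell_k(U_k,S_{<k},\mu_{\tau_k})$. Therefore $(Z,S)$ is a run in $\mathbb F$. This proves the convergence statement.

Put $\mathbb G=\mathbb F^{Z,S}$. Between signal times, $\mathbb G$ grows only through $Z$, which is $\sigma_0$ times a Brownian motion under an equivalent measure. Martingale representation is preserved by such a change of measure. Applying it on each interval, we get, for every bounded $\mathcal G_T$-measurable $F$,
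$$
\mathbb E[F\mid\mathcal G_t]=\mathbb EF+\int_0^th\,dB+\sum_{\tau_k\le t}\Big(c_k(S_k)-\sum_lc_k(l)\,\pi_k(l\mid S_{<k},\mu_{\tau_k})\Big).
$$
Here $h$ is predictable and each $c_k(l)$ is $\mathcal G_{\tau_k-}$-measurable.

Because $(Z,S)$ is a run in $\mathbb F$, the right side is an $\mathbb F$-martingale. It is orthogonal to $M^f$. Consequently
$$\mathbb E[F\mid\mathcal F_t]=\mathbb E[F\mid\mathcal G_t],\qquad \mathbb E[FM^f_t]=0.$$
These identities give the hypotheses of Lemma 5(b). So the limiting payoff $\mathbb E\,j(E,\rho)$ of player $i_N$ is at most $V(E,\mathbb G)$.

If $i_N$ uses the prescribed strategy, then $\bar\rho\in R(E)$ is carried by the closure of the graph of $\mathsf a(\cdot,\cdot,S)$. As above, $\bar\rho=\rho^E$, so the limiting payoff is $\mathbb E\,j(E,\rho^E)$. Since the players, deviations and subsequences were arbitrary, the bound on the Nash gap follows. ∎

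Propositions 7 and 8 and a diagonal choice prove Theorem 1(b). ∎

## 7. Proof of Theorem 2

### Writing a mark that persists

Fix a scheme, a path $z$ and a word $s$. Abbreviate $\mu_t=\mu_t(z,s)$ and $m_t=m_t(z,s)$. Call a time $r$ *active* if $b(r,x,m_r,a)\ne b(r,x,m_r,a')$ for some $x,a,a'$.

A *pen* $w$ consists of an interval $[t_1,t_2)$ with rational endpoints and a map $\mathsf w:\mathbb R^d\to A$. The map equals $a$ on a rational ball and $a'$ outside it, where $a,a'$ lie in a fixed countable dense subset of $A$. There are countably many pens.

Let $\nu^w_t=\nu^w_t(z,s)$ be the state law, in the fixed environment $e(z,s)$, of a player who uses $\mathsf w$ on $[t_1,t_2)$ and $\mathsf a(\cdot,\cdot,s)$ at all other times.

**Lemma 9.** Let $0\le\tau<t\le T$ and $\delta>0$. Suppose that either

1. the active times have positive measure in every interval $(t-h,t)$, or
2. $z=0$ and the active times have positive measure in $(\tau,t)$.

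Then some pen, whose interval lies in $(\tau,t)$ and has length at most $\delta$, satisfies $\nu^w_t\ne\mu_t$.

*Proof in case 1.* Let $Y$ and $Y^w$ be the shifted state processes without and with the pen, with drifts $\tilde c$ and $\tilde c^w$. Take $v$ from (F3) and put $H=I+\nabla v$. Choose $t_0\in(\tau\vee(t-\delta),t)$ such that $|\nabla v|\le1/2$ on $[t_0,t]\times\mathbb R^d$. Then $H$ is bounded and invertible there.

For $t_0<t_1<t_2<t$, Itô's formula applied to $y+v(r,y)$ gives
$$
\mathbb E[Y^w_t-Y^w_0]-\mathbb E[Y_t-Y_0]=\int_{t_1}^{t_2}\mathbb E\big[\big(H(\tilde c^w-\tilde c)\big)(r,Y^w_r)\big]\,dr.
$$

Suppose $\nu^w_t=\mu_t$ for all these pens. The left side then vanishes by (2). For $r<t_2$ the integrand does not depend on $t_2$. So, for almost every $r\in(t_0,t)$, it vanishes for every $\mathsf w$ and every rational $t_1\in(t_0,r)$.

By Pinsker's inequality, the laws of $Y^w_r$ and $Y_r$ are within $C\sqrt{r-t_1}$ in total variation. Letting $t_1\uparrow r$ yields
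$$
\int H(r,x-z_r)\big[b(r,x,m_r,\mathsf w(x))-b(r,x,m_r,\mathsf a(r,x,s))\big]\mu_r(dx)=0.
$$
Subtract the same identity for $\mathsf w\equiv a'$. For every rational ball $O$,
$$
\int_OH(r,x-z_r)\big[b(r,x,m_r,a)-b(r,x,m_r,a')\big]\mu_r(dx)=0.
$$
The matrix $H$ is invertible, $\mu_r$ has a positive density, and $b$ is continuous in $(x,a)$. Hence almost every $r\in(t_0,t)$ is inactive, a contradiction.

*Proof in case 2.* Let $t'$ be the essential supremum of the active times in $(\tau,t)$. Case 1 gives a pen ending before $t'$ with $\nu^w_{t'}\ne\mu_{t'}$. We show that the difference persists, using the logarithmic convexity method [BT].

On $[t',T]$ both flows have the same drift. The difference $u$ of their densities therefore satisfies
$$
u'=-\mathcal A_ru+F,\qquad \mathcal A_r=1-\tfrac12\operatorname{div}(\Sigma(r,\cdot)\nabla),\qquad \|F\|_{H^{-1}}\le C\|u\|_{L^2}.
$$
The inner products $(f,f')_r=\langle f,\mathcal A_r^{-1}f'\rangle$ on $H^{-1}$ are uniformly equivalent to the usual one and are Lipschitz in $r$.

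Put $h=(u,u)_r$ and $D=\|u\|_{L^2}^2=(\mathcal A_ru,u)_r$. By (F2), both are absolutely continuous, with
$$
h'=2(u,u')_r+O(h),\qquad D'=2(\mathcal A_ru,u')_r.
$$
As long as $h>0$, let $\Theta=D/h$ and $\xi=\mathcal A_ru-\Theta u$. Since $(\xi,u)_r=0$,
$$
\Theta'=\frac2h\big(-(\xi,\xi)_r+(\xi,F)_r\big)+O(\Theta)\le\frac{(F,F)_r}{2h}+C\Theta\le C'\Theta.
$$
Thus $\Theta$ stays bounded. Also $h'\ge-C(1+\Theta)h$, so $h$ never reaches $0$. In particular $u(t)\neq0$. ∎

Call a word $s$ *possible* if, for every $k$, $\pi_k(s_k\mid s_{<k},\cdot)$ is not identically zero. Every value of $S^N$ is possible.

Call a scheme *writable* if the conclusion of Lemma 9 holds with $\tau=\tau_k$, for all $t>\tau_k$ and $\delta>0$, whenever $z$ takes values in the range of $\sigma_0$, $s$ is possible, and $s_k\ne0$. Under (C), every scheme is writable by case 1.

### Reading the signals from the current state

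**Proposition 10.** For a writable scheme, there are Markovian profiles satisfying the conclusions of Proposition 8.

*Proof.* Fix $\epsilon>0$, and let $\mathsf d$ metrize weak convergence on $\mathcal P(\mathbb R^d)$.

**Step 1: a fresh signal remains visible for a short time.** We claim there are $\eta,\delta\in(0,\epsilon)$, with $\tau_K+\delta<T$, such that for every $N$ and every profile, with probability at least $1-\epsilon$,
$$
\ell_k(U_t,S^N_{<k},\mu^N_t)=S^N_k\quad\text{for all }k\text{ and }t\in[\tau_k,\tau_k+\delta]. \tag{10}
$$
By (9) and tightness, in any limit of $(U_{\tau_k},\mu^N_{\tau_k})$ as $\eta\to0$, the first variable is uniform and independent of the second. So there are $\chi>0$ and $\eta\in(0,\epsilon)$ with the following property. For all $N$ and all profiles, with probability at least $1-\epsilon/2$, each $U_{\tau_k}$ is at distance more than $\chi$ from the cut points of all prefixes $s_{<k}$.

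Fix this $\eta$. The processes $X^{1,1}/\eta$ and $\mu^N$ are tight in their path spaces, uniformly over $N$ and profiles. Hence (10) holds for small $\delta$.

**Step 2: finitely many pens suffice.** Let $s$ be possible with $s_k\ne0$. Consider pens of length at most $\delta$ that start after $\tau_k$. For each $z$, the relatively open sets $\{t:\nu^w_t(z,s)\ne\mu_t(z,s)\}$ cover $[\tau_k+\delta,T]$. By compactness, there are finite sets $\mathcal W_k$ of such pens and $\zeta>0$ with
$$
\min_{t\in[\tau_k+\delta,T]}\ \max_{w\in\mathcal W_k}\mathsf d\big(\nu^w_t(z,s),\mu_t(z,s)\big)>\zeta\quad\text{for all such }s,k. \tag{11}
$$
As the $\mathcal W_k$ increase and $\zeta$ decreases, the set of $z$ satisfying (11) increases to all paths in the range of $\sigma_0$.

The laws of $Z$ under all profiles, and their weak limits, have densities bounded in $L^2$ with respect to the law of $\sigma_0B$. We may therefore fix $\mathcal W_k$ and $\zeta$ so that (11) has probability at least $1-\epsilon$ under all these laws.

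**Step 3: the memory.** For large $N$, reserve disjoint groups $G_{k,l,w}$ of $\lfloor\sqrt N\rfloor$ players, one for each $k$, each letter $l\ne0$, and each $w\in\mathcal W_k$. Members of $G_{k,l,w}$ use the pen $w$ if $S^N_k=l$. In all other cases and at all other times, players use $\mathsf a(t,X^i_t,S^N)$. This profile $\alpha^N$ is an $(\eta,\delta)$-implementation.

Let $\mu^G_t$ be the empirical state law of a group $G$. Define a decoder $\widehat S_k(t,\mathbf X_t)$ for $t\ge\tau_k$, recursively in $k$:

- If $t<\tau_k+\delta$, set $\widehat S_k=\ell_k(U_t,\widehat S_{<k},\mu^N_t)$.
- Otherwise, let $\widehat S_k$ be the least $l\ne0$ with $\max_w\mathsf d(\mu^{G_{k,l,w}}_t,\mu^N_t)>\zeta$. If there is no such $l$, set $\widehat S_k=0$.

Let $N\to\infty$ under $P^{\alpha^N}$, with all other parameters fixed. The reserved players form a vanishing fraction of the population. By identification, in any subsequential limit the population flow is $\mu(Z,S)$. The flow of $G_{k,l,w}$ is $\nu^w(Z,S)$ if $S_k=l$, and is $\mu(Z,S)$ otherwise.

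These limits hold in the uniform topology in time. By (10), (11) and the portmanteau theorem, for all large $N$,
$$
P^{\alpha^N}\big(\widehat S_k(t,\mathbf X_t)=S^N_k\text{ for all }k\text{ and all }t\ge\tau_k\big)\ge1-3\epsilon. \tag{12}
$$

**Step 4: replacing the history by the decoder.** Define $\tilde\alpha^N$ by substituting $\widehat S(t,\mathbf X_t)$ for $S^N$ in $\alpha^N$. This profile is Markovian.

On the set of paths in (12), the two profiles prescribe the same actions. Their Girsanov densities with respect to the driftless system therefore agree on this set, as do their environments and rewards. The same is true of $(\alpha^{N,-i},\beta)$ and $(\tilde\alpha^{N,-i},\beta)$ for every deviation $\beta$. By (4), the complement of this set has probability at most $C\sqrt\epsilon$ under both laws.

Hence $|\varepsilon(\tilde\alpha^N)-\varepsilon(\alpha^N)|\le C\sqrt\epsilon$, and the laws of the two environments are within $C\epsilon$ in total variation. Let $\epsilon=\epsilon_N\to0$ slowly enough that (12) holds, and apply Proposition 8. ∎

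Propositions 7 and 10 and a diagonal choice prove Theorem 2(a).

### Proof of Theorem 2(b)

It suffices to replace any scheme by a writable one that has the same law of $\mu$ and no larger gap. We do so by postponing each random choice until it first affects the state flow.

Since $Z=0$, the scheme has finitely many deterministic flows $\mu^s$, indexed by the words of positive probability. Two distinct flows have a *separation time*, the last time up to which they agree. It lies in $[\tau_1,T)$. List the separation times and the old signal times as $\theta_1<\dots<\theta_{K'}$. Put $\theta_0=0$ and $\theta_{K'+1}=T$.

All flows agree on $[0,\theta_1]$, and we keep the old feedback there. For $k\ge1$, the new signal at $\theta_k$ announces the restriction of $\mu^S$ to $[0,\theta_{k+1}]$. It is drawn from its conditional law given the restriction to $[0,\theta_k]$. When there is only one possible continuation, we code it by the letter $0$. After a prefix of probability zero, we also emit $0$.

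On $[\theta_k,\theta_{k+1})$, consider the old words compatible with the announced flow. Use the feedback of one that gives the largest population running reward on this interval.

By uniqueness in Lemma 6, the new scheme produces the announced flows. So the law of $\mu$ is unchanged, and the population payoff has not decreased. The new signals are adapted to the old filtration, because no old signal time lies in $(\theta_k,\theta_{k+1})$. The coefficients see only $\mu$, so every feedback available in the new scheme can be reproduced in the old one with the same payoff. Hence the gap has not increased.

Now let $s$ be a possible word of the new scheme with $s_k\neq0$, and let $\mu$ be its flow. Some other flow $\mu'$ separates from $\mu$ exactly at $\theta_k$. Suppose almost every time in some interval $(\theta_k,t)$ were inactive for $\mu$. Then $\mu$ would solve, on $[0,t]$, the equation of Lemma 6 for the feedback producing $\mu'$. Uniqueness would give $\mu=\mu'$ on $[0,t]$, a contradiction.

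Case 2 of Lemma 9 now shows that the new scheme is writable. Propositions 7 and 10 complete the proof. ∎

## 8. Three counterexamples

In each example $d=1$, $\sigma=1$, $\lambda=\delta_0$ and $b_0=g=0$. A bar denotes a mean.

**Example 1. With common noise, (C) cannot be dropped.** Take $\sigma_0=1$, $T=3$, $p=2$, $A=[-1,1]$, $b=(t-2)^+a$ and $L=0$. These data satisfy the assumptions of [D1] and [LL].

Playing $\operatorname{sgn}B_1$ after time $2$ gives an equilibrium adapted to $B$. In it,
$$\bar\mu_1-\tfrac12\bar\mu_2=B_1-\tfrac12B_2,\qquad \bar\mu_3=B_3+\tfrac12\operatorname{sgn}B_1.$$
These two variables have covariance $\frac14\mathbb E|B_1|>0$.

In the driftless $N$-player system, $\mathbf X_1-\frac12\mathbf X_2$ is independent of $(\mathbf X_t)_{t\ge2}$. Under a Markovian profile, the Girsanov density of the law of $\mathbf X$ is a function of $(\mathbf X_t)_{t\ge2}$, so this independence persists. Thus $\bar\mu_1-\frac12\bar\mu_2$ and $\bar\mu_3$ are independent in every limit of Markovian profiles. The equilibrium flow is not such a limit.

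**Example 2. Without common noise, (C) cannot be dropped if the law of the actions must converge.** Take $d_0=0$, $T=1$, $A=[-1,1]$ and $b=L=0$. Let everyone play the same fair random sign at all times. This is a weak equilibrium, and its time-integrated mean action has variance $1$.

Under a Markovian profile, the mean action is $\phi_t(\mathbf W_t)$ with $|\phi_t|\le1$. The Hermite expansion gives $\operatorname{Cov}(\phi_r(\mathbf W_r),\phi_t(\mathbf W_t))\le\sqrt{r/t}$ for $r\le t$. So its time integral has variance at most $2/3$, for every $N$.

**Example 3. Invertibility cannot simply be deleted from the assumptions of [D1].** Take $d_0=0$, $p>2$, $A=[0,1]$, and
$$b=\Big(\int a^p\,dm\Big)^{1/p},\qquad L=a-2\int a'\,m(dx,da').$$
These data are separable and $\mathcal W_p$-Lipschitz, but (A2) fails. In every weak equilibrium, everyone plays $1$.

Fix $\gamma\in(1/p,1/2)$. Let everyone play $0$ until the first time $\tau$ at which $\bar X_t=N^{-\gamma}$, and $1$ afterwards. Without deviations, $P(\tau\le T)\to0$ and payoffs tend to $0$.

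Under a deviation $\beta$, we have $d\bar X_t=N^{-1/p}\beta_t\,dt+d\bar W_t$ before $\tau$. Therefore
$$
\mathbb E\int_0^{\tau\wedge T}\beta_t\,dt\le N^{1/p}\big(N^{-\gamma}+CN^{-1/2}\big)\to0.
$$
After $\tau$, the deviator's running reward is nonpositive for $N\geq2$. So the Nash gaps tend to $0$, although everyone plays $0$ in the limit. Theorem 1(a) thus fails if (A2) is replaced by $\mathcal W_p$-Lipschitz continuity with $p>2$.
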